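\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{nremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Traces and the 4-strand Burau representation]{Traces and a free subgroup in the image of the 4-strand Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witzel and Zaremsky used a euclidean building to show that two matrices $f$ and $k$ from the $4$-strand Burau representation have powers $f^m$ and $k^n$ that generate a free group whenever $m,n\ge 3$. We prove this in a few lines, in every characteristic and without ping-pong. When the trace of a word is multiplied out, one summand has larger degree than all the others.
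\end{abstract}

\maketitle
\thispagestyle{empty}

Birman reduced the faithfulness of the Burau representation of the braid group $B_4$ to the freeness of a group generated by two explicit $3\times 3$ matrices \cite[Theorem~3.19]{birman74}. We work with the form $f,k\in\SL_3(\Z[t,t^{-1}])$ given to these matrices by Witzel and Zaremsky \cite{witzel15}, which is recalled in Section~\ref{sec:matrices}. The purpose of this note is to give a short proof of their result:

\begin{ntheorem}
For all $m,n\ge 3$ the group $\langle f^m,k^n\rangle$ is free of rank $2$. The same is true after reducing coefficients modulo any integer $N>1$.
\end{ntheorem}

The two proofs in \cite{witzel15} play ping-pong on a euclidean building, and apply in characteristic $0$ as well as modulo primes. Beridze and Traczyk \cite{beridze18} later gave an elementary proof for the cubes. The simplest proof we know of, and the closest to ours, is that of Beridze, Bigelow and Traczyk \cite{beridze19}, which works modulo any $N>1$. They rewrite a word using an auxiliary matrix of order four, define three sets of vectors by conditions on the degrees of their coordinates, and check five ping-pong conditions. In characteristic $0$ the result is also attributed in \cite{beridze19,lee24} to Moran \cite{moran80}, whose paper we know only through these accounts.

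The proof given here needs neither ping-pong sets nor an induction along the word. The matrix $f$ is diagonal and $k=sfs^{-1}$, where every entry of $s$ and $s^{-1}$ has degree $0$ or $-1$. In the expansion of the trace of a word, consider the summand that picks the diagonal entry of largest degree from each power of $f$. Each deviation from this choice loses at least $3$ in degree, and regains at most $1$ from each of the two neighboring factors $s^{\pm1}$. Since $3>1+1$, this summand cannot be canceled.

The matrix $s$ is taken from \cite{witzel15}, and the identity we use to invert it is a form of the order four symmetry in \cite{beridze19}. Isolating a term of top degree in an alternating product is a classical way to prove linearity of free products; see for instance \cite{shalen79}. Degrees of Burau matrices have also been studied via Garside normal forms in \cite{calvez14,datta22}. Our contribution is the observation that, for the trace, the count above is all that is needed.

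\begin{nremark}
Bharathram, Birman and Brendle \cite{bharathram26} have recently announced that the Burau representation of $B_4$ is faithful. This much deeper statement implies the theorem in characteristic $0$. It has no analog modulo $2$ or $3$ \cite{cooper97,cooper98}, where the theorem still holds. Our proof uses none of the results cited above.
\end{nremark}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:matrices} contains the two matrix multiplications we need. In Section~\ref{sec:leading} we prove the theorem, and then read off the exact degree of the trace from the same argument.

\section{Degrees and traces}\label{sec:background}

Throughout, $\F$ is an arbitrary field and matrices have entries in $\F(t)$.

\medskip

\textbf{Degrees.} For non-zero polynomials $p,q\in\F[t]$ put $\deg(p/q)=\deg p-\deg q$, and put $\deg 0=-\infty$. Degrees add under multiplication. If one summand of a finite sum has strictly larger degree than all the others, then the sum has the degree of that summand. We write $\pi=t^{-1}$, so that $\pi$ has degree $-1$, while $1\pm\pi$ and $1+\pi^2$ have degree $0$.

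\medskip

\textbf{Traces.} We label the rows and columns of a $3\times 3$ matrix $g$ by $1,0,-1$, in this order, and write $g(i,j)$ for its entries. If $d_1,\dots,d_r$ are diagonal and $s_1,\dots,s_r$ are arbitrary, then by the definition of matrix multiplication
\begin{equation}\label{eq:trace}
 \tr(d_1s_1\cdots d_rs_r)=\sum_{i\in\{1,0,-1\}^r}\ \prod_{j=1}^r d_j(i_j,i_j)\,s_j(i_j,i_{j+1})\text{.}
\end{equation}
Here and below the subscript $j$ is read modulo $r$.

\section{The matrices from the Burau representation}\label{sec:matrices}

The matrices in the theorem are
\[
 f=\begin{pmatrix} t&0&0\\ 0&1&0\\ 0&0&\pi\end{pmatrix}
 \quad\text{and}\quad
 k=\begin{pmatrix} 0&-1-t&-\pi-1-t\\ 0&\pi+1+t&\pi^2+\pi+1+t\\ 1&0&0\end{pmatrix}\text{.}
\]
Their relation to Birman's matrices is described in \cite[Section~2]{witzel15}. With our labeling, $f^a(i,i)=t^{ai}$. We also use
\[
 s=\begin{pmatrix} 1&1&\pi\\ -1-\pi^2&-1-\pi&-1-\pi^2\\ \pi&1&1\end{pmatrix}
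 \quad\text{and}\quad
 J=\begin{pmatrix} 0&0&1\\ 0&1&0\\ 1&0&0\end{pmatrix}\text{.}
\]

\begin{lemma}\label{lem:s}
The matrix $s$ is invertible, $k=sfs^{-1}$, and every entry of $s$ and of $s^{-1}$ has degree $0$ or $-1$.
\end{lemma}

\begin{proof}
Multiplying out gives
\[
 ks=\begin{pmatrix} t&1&\pi^2\\ -t-\pi&-1-\pi&-\pi-\pi^3\\ 1&1&\pi\end{pmatrix}=sf
 \quad\text{and}\quad
 s^2=-(1-\pi)^2J\text{.}
\]
Hence $s^{-1}=cJs$ with $c=-(1-\pi)^{-2}$. That is, $s^{-1}$ arises from $s$ by reversing the order of the rows and multiplying by a scalar of degree $0$. The entries of $s$ visibly have degree $0$ or $-1$.
\end{proof}

\section{Leading terms}\label{sec:leading}

\subsection{The dominant summand}

The following count is the heart of the matter.

\begin{proposition}[Traces have positive degree]\label{prop:dominant}
Let $r\ge 2$ be even and let $w=f^{a_1}k^{a_2}\cdots f^{a_{r-1}}k^{a_r}$ with $|a_j|\ge 3$ for all $j$. Then $\deg\tr w>0$.
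\end{proposition}

\begin{proof}
We have $w=f^{a_1}s_1\cdots f^{a_r}s_r$, where $s_j=s$ for odd $j$ and $s_j=s^{-1}$ for even $j$. By \eqref{eq:trace}, the trace of $w$ is the sum over all $i\in\{1,0,-1\}^r$ of
\[
 P(i)=t^{a_1i_1+\dots+a_ri_r}\prod_{j=1}^r s_j(i_j,i_{j+1})\text{.}
\]
Let $\eps=(\eps_1,\dots,\eps_r)$ be the sequence of signs of the $a_j$, and suppose that $i$ differs from $\eps$ in $d\ge 1$ places. Passing from $P(\eps)$ to $P(i)$ lowers the exponent $\sum a_ji_j$ by at least $3d$. It changes at most $2d$ of the factors $s_j(i_j,i_{j+1})$, and by Lemma~\ref{lem:s} it raises the degree of each by at most $1$. Thus $\deg P(i)\le\deg P(\eps)-3d+2d<\deg P(\eps)$, and therefore
\[
 \deg\tr w=\deg P(\eps)\ge\sum_{j=1}^r|a_j|-r>0\text{.}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem]
Take $\F=\Q$, or $\F=\F_p$ for a prime $p$ dividing $N$; a relation modulo $N$ would also hold modulo $p$. After cyclic reduction and a cyclic permutation, a non-trivial reduced word in $f^m$ and $k^n$ becomes either $f^a$ or $k^a=sf^as^{-1}$ with $a\ne0$, or else a word $w$ as in Proposition~\ref{prop:dominant}. The first two are clearly not the identity matrix. Neither is $w$, since its trace is not constant.
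\end{proof}

\subsection{Counting turns}

The theorem is now proved, but the same argument gives more if we record where the entries of degree $-1$ are. Draw a word $w=f^{a_1}k^{a_2}\cdots f^{a_{r-1}}k^{a_r}$, with all $a_j\neq 0$, as a path in $\Z^2$, with $f$ a step east and $k$ a step north. The path consists of $r$ segments. It makes $r$ turns, if we include the turn from the direction of the last segment to that of the first. Let $R$ be the number of right turns, and let $R_j\in\{0,1,2\}$ be the number of right turns at the two ends of the $j$th segment.

\begin{proposition}[Degree formula]\label{prop:formula}
If $|a_j|>R_j$ for all $j$, then
\[
 \deg\tr w=|a_1|+\dots+|a_r|-R>0\text{.}
\]
In particular $w\ne 1$.
\end{proposition}

\begin{proof}
Keep the notation from the proof of Proposition~\ref{prop:dominant}. The entries of degree $-1$ are in positions $(1,-1)$ and $(-1,1)$ for $s$, and in positions $(1,1)$ and $(-1,-1)$ for $s^{-1}$. These correspond to turning from east to south, west to north, north to east, and south to west, respectively. So $s_j(\eps_j,\eps_{j+1})$ has degree $-1$ exactly when the turn after the $j$th segment is a right turn. Hence $\deg P(\eps)=\sum|a_j|-R$, which is positive because $R\le\sum R_j$.

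Now let $i$ differ from $\eps$ on a non-empty set $D$ of places. In passing from $P(\eps)$ to $P(i)$, the exponent $\sum a_ji_j$ drops by at least $\sum_{j\in D}|a_j|$. Only factors of degree $-1$ can gain degree, so the total gain is at most $\sum_{j\in D}R_j$. This is smaller than the drop, so $P(\eps)$ again dominates.
\end{proof}

\begin{remark}\label{rmk:squares}
The hypothesis cannot simply be weakened to admit all words in $f^2$ and $k^2$. Suppose that $k^{-2}$ stands between a positive power of $f$ on its left and a negative power on its right, so that its segment has a right turn at both ends. Then $P(\eps)$ is one of the summands that make up a multiple of the entry
\[
 k^{-2}(1,-1)=(sf^{-2}s^{-1})(1,-1)=c\,\bigl(\pi^2-(1+\pi^2)+1\bigr)=0\text{,}
\]
so it is canceled. Our argument therefore does not decide whether $\langle f^2,k^2\rangle$ is free. In characteristic $0$, freeness of this group is asserted in the preprint \cite{jinani22} and would also follow from \cite{bharathram26}.
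\end{remark}

\end{document}
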